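# Infinitely many natural tensor norms of order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck showed that duality and the injective and projective hulls generate, up to equivalence, at most fourteen tensor norms of order two. We prove that they generate infinitely many in every order $n\ge3$, and that infinitely many of these preserve Banach algebras. We also classify, in every order, the natural norms whose construction leaves one factor untouched. Their equivalence is decided by homomorphisms of finite directed graphs, and equivalent norms in this class are equal. In order three we determine every domination in the class.

## 1. Introduction and results

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. A tensor norm $\alpha$ of order $n$ assigns to each $E_1\otimes\dots\otimes E_n$ a norm between the injective norm $\varepsilon$ and the projective norm $\pi$, in such a way that tensor products of contractions are contractions. All tensor norms are finitely generated, so we work with finite-dimensional spaces. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ independent of the spaces. Two norms are *equivalent* if each dominates the other in this sense.

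Let $T^{(j)}$ denote an operator $T$ acting on the $j$th factor. Grothendieck's injective and projective hulls in that factor are (see [5, §20])

$$
\begin{aligned}
I_j\alpha(z)&=\sup\{\alpha(T^{(j)}z):\ T:E_j\to\ell_\infty^k,\ \|T\|\le1\},\\
P_j\alpha(z)&=\inf\{\alpha(w):\ z=T^{(j)}w,\ T:\ell_1^k\to E_j,\ \|T\|\le1\},
\end{aligned}
$$

where $k$ is arbitrary. A tensor norm is **natural** if it is obtained from $\pi$ by finitely many hulls and dualities. Duality exchanges $I_j$ with $P_j$ and $\varepsilon$ with $\pi$. The natural norms are therefore the norms $W\varepsilon$ and $W\pi$, where $W$ is a word in the letters $I_j,P_j$. If $\overline W$ denotes $W$ with $I$ and $P$ exchanged, then $(W\varepsilon)'=\overline W\pi$.

### Previous results

For $n=2$, Grothendieck [7] proved that there are at most fourteen natural norms up to equivalence. The work of Gordon and Lewis [6] completed the table of dominations; see [5, §27]. Carne [4] proved that exactly four of the fourteen preserve Banach algebras.

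For $n\ge3$, Carando and Galicer [1] treated the symmetric problem, in which each hull is taken in all factors at once. They found exactly six norms, two of which preserve Banach algebras. An operator space analogue appears in [3]. Hulls in individual factors of an $n$-fold product are mentioned in [2, §1] and used there in examples. To my knowledge, it had not been decided whether Grothendieck's finiteness theorem holds for any $n\ge3$.

### New results

Put $n=d+1$. For a sequence $u=u_1\dots u_k$ in $\{1,\dots,d\}$ with no two equal neighbours, define

$$
\alpha_u=I_1\cdots I_d\,(I_{u_1}P_{u_1}I_{u_1})\cdots(I_{u_k}P_{u_k}I_{u_k})\,\varepsilon .
$$

**Theorem A.** *We have $\alpha_u\lesssim\alpha_v$ if and only if $u$ is a subsequence of $v$. Each dual norm $\alpha_u'$ is submultiplicative on every tensor product of Banach algebras. Moreover:*

1. *For $n\ge3$ there are infinitely many inequivalent natural norms of order $n$, and infinitely many of them preserve Banach algebras.*
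2. *For $n\ge4$ the number of inequivalent natural norms grows exponentially with the word length, and every finite partial order embeds in their domination order.*
3. *For $n\ge5$ there are infinitely many pairwise incomparable natural norms.*

The separations come from a classification. From now on, a **word** uses only $I_j,P_j$ with $j\le d$, so the last factor $X$ is untouched. This is the setting of vector-valued multilinear maps $E_1^*\times\dots\times E_d^*\to X$: the hull $P_j$ asks for an extension of the $j$th variable to $\ell_\infty$, and $I_j$ pulls that variable back to $\ell_1$. We call $I_j$ and $P_j$ the *$j$-letters*.

Number the letters of a word $W$ from left to right, starting at $1$. Define a directed graph $G(W)$ as follows.

- Each position holding $P_j$ is a vertex, of index $j$ and with label $j$.
- For each $j\le d$ there is a *root* of index $j$, with label $j^\circ$, placed at position $0$.
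- For a vertex $y$ of index $j$, let $e(y)$ be the first position after $y$ holding $I_j$, or $\infty$ if there is none. There is an arrow $x\to y$ exactly when $x$ is not a root and $x<e(y)$.

Let $L(W)$ be the set of label sequences of directed walks that start at a non-root vertex. A single such vertex counts as a walk. A *homomorphism* is a map of vertices that preserves labels and arrows.

**Theorem B.** *For words $V,W$, the following are equivalent in order $d+1$:*

1. *$V\varepsilon\lesssim W\varepsilon$;*
2. *$V\varepsilon\le W\varepsilon$;*
3. *there is a homomorphism $G(V)\to G(W)$;*
4. *$L(V)\subseteq L(W)$.*

*If they fail, there is $c>0$ such that, for arbitrarily large $D$, some nonzero tensor $z$ on spaces of dimension at most $D$ satisfies $V\varepsilon(z)\ge D^c\,W\varepsilon(z)$.*

By duality, Theorem B also determines all dominations among the norms $W\pi$. The next result compares the two families.

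**Theorem C.** *Let $V,W$ be words.*

1. *$W\pi\lesssim V\varepsilon$ never holds.*
2. *In order three, $V\varepsilon\lesssim W\pi$ fails exactly when, for some $j$, the first $j$-letter of $V$ is $P_j$ and the first $j$-letter of $W$ is $I_j$.*

Thus natural norms with the last factor untouched are classified up to equivalence in every order, and in order three their table of dominations is complete. We do not classify the norms that use hulls in all $n$ factors, nor the dominations $V\varepsilon\lesssim W\pi$ for $n\ge4$.

The main step is (1)$\Rightarrow$(4) in Theorem B. We construct spaces on which the hulls can be estimated by a game: at an injective hull an opponent reveals bits, and at a projective hull we choose bits. The chain of dependencies was suggested by pointer chasing in communication complexity [11]. The analytic input is a vector-valued form of Kashin's splitting theorem, proved in §3.

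## 2. The combinatorial part

The hulls are monotone and idempotent, and $I_j\alpha\le\alpha\le P_j\alpha$. The $I_j$ commute with each other, as do the $P_j$, and $I_j\varepsilon=\varepsilon$. We also have

$$
I_jP_k\alpha\le P_kI_j\alpha\qquad(j\ne k). \tag{2.1}
$$

Indeed, if $z=S^{(k)}w$ with $S:\ell_1^l\to E_k$ a contraction, then every contraction $T:E_j\to\ell_\infty^r$ satisfies $P_k\alpha(T^{(j)}z)\le\alpha(T^{(j)}w)\le I_j\alpha(w)$.

### Proof of (3)$\Rightarrow$(2)

Let $\phi:G(V)\to G(W)$ be a homomorphism. We use induction on the length of $W$. If $V$ contains no $P$, then $V\varepsilon=\varepsilon$ and there is nothing to prove. This covers the case of empty $W$.

Suppose $W=I_kW_1$. No arrow enters $k^\circ$ in $G(W)$, so none does in $G(V)$. Hence an $I_k$ precedes the first $P$ of $V$, and $I_kV\varepsilon=V\varepsilon$. The map $\phi$ is also a homomorphism into $G(W_1)$. By induction $V\varepsilon\le W_1\varepsilon$, and we apply $I_k$ to both sides.

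Suppose $W=P_kW_1$, and let $x_0$ be the vertex given by the first letter. If $\phi$ omits $x_0$, then $V\varepsilon\le W_1\varepsilon\le W\varepsilon$. Otherwise let $y$ be the last vertex with $\phi(y)=x_0$. Form $V_1$ by deleting from $V$ all $k$-letters at positions $\le y$. Deleting the $I_k$ among these letters and moving the $P_k$ to the front by (2.1) gives

$$V\varepsilon\le P_kV_1\varepsilon.$$

The only new arrows in $G(V_1)$ have the form $x\to k^\circ$, where $x\to y$ in $G(V)$. For such $x$ we have $\phi(x)\to x_0$. Since $e(x_0)=e(k^\circ)$ in $W$, it follows that $\phi(x)\to k^\circ$. So $\phi$ restricts to a homomorphism $G(V_1)\to G(W_1)$, and induction gives $P_kV_1\varepsilon\le W\varepsilon$. ∎

### Proof of (4)$\Rightarrow$(3)

In $W$, let $\tau_j(t)$ be the last position before $t$ holding $I_j$, or $0$ if there is none. Let $g_j(t)$ be the first position after $\tau_j(t)$ holding $P_j$, or $\infty$. Both functions are nondecreasing. For non-root vertices $t,t'$, with $t'$ labelled $j$,

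$$
t\to t'\iff t'\ge g_j(t),\qquad\quad t\to j^\circ\iff\tau_j(t)=0.
$$

The *greedy positions* of a sequence $j_1\dots j_m$ are defined as follows: $t_1$ is the first position holding $P_{j_1}$ (or $\infty$), and $t_{s+1}=g_{j_{s+1}}(t_s)$ as long as $t_s<\infty$. By induction, any walk with these labels has its $s$th vertex at a position $\ge t_s$. Therefore

$$
\begin{aligned}
j_1\dots j_m\in L(W)&\iff t_1,\dots,t_m<\infty,\\
j_1\dots j_m\,j^\circ\in L(W)&\iff t_1,\dots,t_m<\infty\text{ and }\tau_j(t_m)=0.
\end{aligned}\tag{2.2}
$$

Assume $L(V)\subseteq L(W)$. For a non-root vertex $y$ of $G(V)$, let $\phi(y)$ be the largest final greedy position in $W$ among the label sequences of walks ending at $y$. Send each root to the root with the same label.

If $y\to y'$ and $y'$ has label $j$, then extending a maximizing walk gives $\phi(y')\ge g_j(\phi(y))$. If $y\to j^\circ$, then (2.2) gives $\tau_j(\phi(y))=0$. Hence $\phi$ is a homomorphism. ∎

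Since (2)$\Rightarrow$(1) is trivial, it remains to prove the quantitative separation when $L(V)\not\subseteq L(W)$.

### Three reductions

**Reduced words.** Call a word *reduced* if, for every $j$, its $j$-letters alternate. Suppose two equal $j$-letters have no $j$-letter between them, and delete the second. If the letter is $I_j$, the graph does not change. If it is $P_j$, there are homomorphisms in both directions: the inclusion, and the map folding the second vertex onto the first. In either case neither $L(W)$ nor $W\varepsilon$ changes. So we may assume that $V$ and $W$ are reduced.

**Obstructions in one variable.** If $E_k=\mathbb K$, the $k$-letters have no effect, because $\mathbb K=\ell_1^1=\ell_\infty^1$. Taking $E_k=\mathbb K$ for all $k\ne j$ therefore reduces any word to its $j$-letters, acting on $E_j\otimes X$. Viewing $z$ as an operator $X^*\to E_j$, the number $P_j\varepsilon(z)$ is then its norm of factorization through the spaces $\ell_1^k$. We use the following standard fact.

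> **(H)** There is a constant $C_0$ such that every contraction $\ell_2^r\to\ell_\infty^k$ factors through some $\ell_1^l$ with norm at most $C_0$.

To see this, embed $\ell_2^r$ in $\ell_1^l$ by Khintchine's inequality and extend by Hahn–Banach.

Suppose $jj^\circ\in L(V)\setminus L(W)$. This means that the first $j$-letter of $V$ is $P_j$, while $W$ has no $j$-letter or has $I_j$ as its first one. On $E_j\otimes X$ we then have $V\varepsilon\ge P_j\varepsilon$ and $W\varepsilon\le I_jP_j\varepsilon$. For the identity of $\ell_2^N$, the first bound is the projection constant of $\ell_2^N$, which is at least $c\sqrt N$. The second is at most $C_0$ by (H). This settles that case, so we may assume

$$
jj^\circ\notin L(V)\setminus L(W)\quad\text{for every }j. \tag{2.3}
$$

**A shortest obstruction.** Choose a shortest walk $y_1\to\dots\to y_m$ in $G(V)$ whose label sequence lies in $L(V)\setminus L(W)$. Let $j_s$ be the index of $y_s$. Call the walk *rooted* if $y_m$ is a root; in that case $m\ge2$. Let $t_s$ be the greedy positions of $j_1\dots j_m$ in $W$, and put $\sigma_1=0$ and $\sigma_{s+1}=\tau_{j_{s+1}}(t_s)$. Thus $t_s$ is the first position after $\sigma_s$ holding $P_{j_s}$. We claim that

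$$
0<\sigma_{s+1}<t_s<\infty\quad(s<m),\qquad t_m=\infty\ \text{ if the walk is not rooted}. \tag{2.4}
$$

The assertions about finiteness follow from (2.2), since proper prefixes belong to $L(W)$. In the rooted case, (2.2) also gives $\sigma_m>0$. In every other case, suppose $\sigma_s=0$ with $s\ge2$. The suffix starting at $y_s$ would then have the same greedy positions $t_s,\dots,t_m$, and would be a shorter obstruction. This proves (2.4).

## 3. A vector-valued Kashin splitting

For $r=1$, the next lemma is a form of Kashin's theorem [8, 9] with a logarithmic loss. We need to split many vectors at once while preserving all their linear relations.

For matrices, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ denote the trace, Hilbert–Schmidt and operator norms. We use three standard facts.

- **Sudakov–Fernique** [12, Ch. 7]. If one centred Gaussian process has smaller $L_2$ increments than another, then it has smaller expected supremum.
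- **Concentration** [12, Ch. 5]. If $O$ is Haar distributed on $SO(N)$ and $f$ is $1$-Lipschitz for $\|\cdot\|_2$, then $\Pr(f(O)\ge\mathbb Ef(O)+t)\le2e^{-cNt^2}$.
- **Gaussian comparison** (as in Marcus–Pisier [10]). If $Z$ is a seminorm and $Y$ is a standard Gaussian $N\times N$ matrix, then $\mathbb EZ(O)\le CN^{-1/2}\,\mathbb EZ(Y)$.

For the last fact, write $Y=O'|Y|$, where $O'$ is Haar distributed on $O(N)$ and independent of $|Y|$. Since $\mathbb E|Y|=\kappa I$ with $\kappa\ge c\sqrt N$, Jensen's inequality gives the bound for $O'$. Passing to $SO(N)$ costs at most a factor $2$.

**Lemma 1.** *Let $r^3\le N$. Let $\mathcal A\subset\mathbb R^r$ be a set of at most $N$ unit vectors that contains an orthonormal basis. Let $\mathcal C_0,\mathcal C_1\subset\mathbb R^N$ be spanning sets of at most $2N$ unit vectors each. Let $O$ be Haar distributed on $SO(N)$, and put $\Lambda=C\sqrt{\log N}$ for a suitable absolute constant $C$.*

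*With probability tending to $1$ as $N\to\infty$, uniformly in these data, the following holds. Every $x\in\mathbb R^{r\times N}$ with $|x^Tv|\le\sqrt N$ for all $v\in\mathcal A$ can be written $x=x_0+x_1$, where for all $v\in\mathcal A$*

$$
|v^Tx_0w|\le\Lambda\quad(w\in\mathcal C_0),\qquad |v^Tx_1Ow|\le\Lambda\quad(w\in\mathcal C_1).
$$

**Proof.** *Step 1: a net.* Take a $1/(2r^2)$-net, in operator norm, of the positive semidefinite $r\times r$ contractions, and add $I/(2r^2)$ to each element. This gives a set $\mathcal N$ of at most $(6r^2)^{r^2}$ positive definite matrices. For every positive semidefinite contraction $R$ there is $M\in\mathcal N$ with

$$R\le M\le R+r^{-2}I. \tag{3.1}$$

Call a pair $(\gamma,\rho)$ of positive definite matrices *admissible* if

$$
\gamma^2/r\in\mathcal N,\qquad |\gamma v|^2\le2\ \ (v\in\mathcal A),\qquad \rho^2\in\mathcal N,\qquad \operatorname{tr}\rho\le2.
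$$

*Step 2: a random estimate.* Fix an admissible pair and put $\lambda=\sqrt N/\Lambda$. For $a=0,1$ define

$$
K_a=\operatorname{absconv}\{\gamma vw^T:v\in\mathcal A,\ w\in\mathcal C_a\},\qquad
\Sigma_a=\{y\in\lambda K_a: yy^T\le\rho^2\}.
$$

Consider the seminorm on $N\times N$ matrices

$$
Z(A)=\sup_{y\in\Sigma_0,\ y'\in\Sigma_1}\langle A,\,y^T\rho^{-1}y'\rangle .
$$

Every $y\in\Sigma_a$ satisfies $\|\rho^{-1}y\|_\infty\le1$ and $\|y\|_2\le2$. Hence $Z$ is $2$-Lipschitz, and for two pairs in $\Sigma_0\times\Sigma_1$,

$$
\|y^T\rho^{-1}y'-\tilde y^T\rho^{-1}\tilde y'\|_2\le\|y-\tilde y\|_2+\|y'-\tilde y'\|_2 .
$$

We apply Sudakov–Fernique as in the proof of Chevet's inequality. With $Y'$ a standard Gaussian $r\times N$ matrix,

$$
\mathbb EZ(Y)\le\sqrt2\sum_{a=0}^1\mathbb E\sup_{y\in\lambda K_a}\langle Y',y\rangle\le C_1\lambda\sqrt{\log N}.
$$

The last step holds because $K_a$ is generated by at most $2N^2$ matrices of Hilbert–Schmidt norm at most $\sqrt2$.

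By Gaussian comparison, $\mathbb EZ(O)\le1/4$ if $C$ is large enough. Concentration gives $\Pr(Z(O)\ge1/2)\le2e^{-c'N}$. There are only $\exp(O(N^{2/3}\log N))$ admissible pairs. So, with probability tending to $1$, we have $Z(O)<1/2$ for all of them. Fix such an $O$.

*Step 3: the splitting.* Let $x$ be as in the statement. Since $\mathcal A$ contains an orthonormal basis, $\operatorname{tr}xx^T\le rN$. Apply (3.1) to $R=xx^T/(rN)$ and put $\gamma=(rM)^{1/2}$. Then $|\gamma v|^2\le2$ on $\mathcal A$, and $x=\gamma x'$ with $\|x'\|_\infty\le\sqrt N$.

We claim that $\|y\|_1<1$ for all $y\in\lambda(K_0\cap K_1O^T)$. Otherwise this set contains a $y$ with $\|y\|_1=1$. Apply (3.1) to $R=yy^T$ and put $\rho=M^{1/2}$. Then $yy^T\le\rho^2$, and comparison of eigenvalues gives $\operatorname{tr}\rho\le\|y\|_1+1=2$. So $(\gamma,\rho)$ is admissible, $y\in\Sigma_0$ and $yO\in\Sigma_1$. By Cauchy–Schwarz,

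$$
Z(O)\ge\langle O,y^T\rho^{-1}yO\rangle=\|\rho^{-1/2}y\|_2^2\ge\frac{\|y\|_1^2}{\operatorname{tr}\rho}\ge\frac12,
$$

a contradiction.

Thus $\langle x',y\rangle\le\sqrt N/\lambda=\Lambda$ on $K_0\cap K_1O^T$. The polar of this intersection is the convex hull of the two polars. Hence $x'=x_0'+x_1'$ with $x_0'\in\Lambda K_0^\circ$ and $x_1'\in\Lambda(K_1O^T)^\circ$. Take $x_a=\gamma x_a'$. ∎

## 4. The separation

We now finish the proof of Theorem B, using the walk $y_1,\dots,y_m$ chosen in §2. Call $1,\dots,m$ the *levels*, and say that level $s$ has index $j_s$.

### 4.1. Bases

Choose a linear order $\prec$ on the levels with these two properties.

- **(O1)** If the first $j_1$-letter of $W$ is $I_{j_1}$, then $1$ is the $\prec$-least level of index $j_1$.
- **(O2)** If the walk is rooted and the first $j_m$-letter of $V$ is $P_{j_m}$, then $m$ is the $\prec$-least level of index $j_m$.

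These requirements could conflict only if $j_1=j_m=j$ and $jj^\circ\in L(V)\setminus L(W)$, which (2.3) excludes.

Give the levels the dimensions $N,N^4,N^{16},\dots$ in the order $\prec$, and let $N_s$ be the dimension of level $s$. At level $s$ we shall use four orthonormal bases $\mathcal B^s_{ab}$ of $\mathbb R^{N_s}$, with $a,b\in\{0,1\}$. The *rows* and *columns* of this array are

$$
\mathcal B^s_{a*}=\mathcal B^s_{a0}\cup\mathcal B^s_{a1},\qquad
\mathcal B^s_{*b}=\mathcal B^s_{0b}\cup\mathcal B^s_{1b}.
$$

A *state* $\mathcal S=(\mathcal S_1,\dots,\mathcal S_m)$ selects one basis, row or column at each level. A tensor product of sets means the set of elementary tensors formed from them. All pairings below are the standard bilinear ones.

**Lemma 2.** *For large $N$ and $\Lambda=C_m\sqrt{\log N}$, the bases can be chosen with the following properties.*

**(B1)** *If $v,w$ belong to different bases at level $s$, then $|\langle v,w\rangle|\le\Lambda/\sqrt{N_s}$.*

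**(B2)** *Let $\mathcal S$ be a state, let $J$ be a set of levels $\prec s$, and put $\mathcal A=\bigotimes_{i\in J}\mathcal S_i$, with $\mathcal A=\{1\}$ if $J$ is empty. Suppose that $x\in(\bigotimes_{i\in J}\mathbb K^{N_i})\otimes\mathbb K^{N_s}$ satisfies $|\langle x,\cdot\rangle|\le1$ on $\mathcal A\otimes\mathcal B$ for some real orthonormal basis $\mathcal B$. Then $x=x_0+x_1$ with $|\langle x_a,\cdot\rangle|\le\Lambda$ on $\mathcal A\otimes\mathcal B^s_{a*}$. The same holds with columns in place of rows.*

**Proof.** Obtain the bases by applying independent Haar rotations in $SO(N_s)$ to the standard bases. Then (B1) holds with probability tending to $1$, by concentration on the sphere and a union bound.

For (B2), treat real and imaginary parts separately. We have $(\prod_{i\in J}N_i)^3\le N_s$, and $|\mathcal A|\le N_s$ for large $N$. Parseval's identity gives the hypothesis on $x$ in Lemma 1. Rotating both bases of the second row at level $s$ by a common independent Haar matrix does not change the joint distribution. So Lemma 1, applied conditionally on the original bases, gives the required splitting with probability tending to $1$. Columns are treated in the same way. Finally, the number of triples $(s,J,\mathcal S)$ depends only on $m$. ∎

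### 4.2. One tensor and two moves

Put

$$
H_j=\bigotimes_{s:\,j_s=j}\mathbb K^{N_s},\qquad H=H_1\otimes\dots\otimes H_d,\qquad D=\dim H=\prod_sN_s,
$$

where an empty tensor product is $\mathbb K$. Let $z\in H_1\otimes\dots\otimes H_d\otimes H$ represent the identity of $H$. For every product of real orthonormal bases of the levels,

$$
z=\sum_v v^{(1)}\otimes\dots\otimes v^{(d)}\otimes v, \tag{4.1}
$$

where $v=v^{(1)}\otimes\dots\otimes v^{(d)}$ runs over the product basis. In particular $\langle z,z\rangle=D$.

For a state $\mathcal S$, let $E_j(\mathcal S)$ be $H_j$ with unit ball $\operatorname{absconv}\bigotimes_{s:j_s=j}\mathcal S_s$. If $F$ is $H$ with any norm, write

$$
\alpha[\mathcal S;F]=\alpha\big(z;\,E_1(\mathcal S),\dots,E_d(\mathcal S),F\big).
$$

**Lemma 3.** *Let $\alpha$ be any tensor norm.*

**(Choose)** *Form $\mathcal S'$ by replacing $\mathcal S_s$, at every level of index $j$, by one of the bases it contains. Then*
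$$P_j\alpha[\mathcal S;F]\le\alpha[\mathcal S';F].$$

**(Split)** *Suppose that level $s$ has index $j$, and that all levels $i\succeq s$ of index $j$ carry single bases. Form $\mathcal S^0,\mathcal S^1$ by replacing $\mathcal S_s$ by the two rows, or by the two columns. Then*
$$I_j\alpha[\mathcal S;F]\le2\Lambda\max_{a=0,1}I_j\alpha[\mathcal S^a;F].$$

**Proof.** In the first statement, $E_j(\mathcal S')$ is isometric to an $\ell_1$ space, and the identity $E_j(\mathcal S')\to E_j(\mathcal S)$ is a contraction. The definition of $P_j$ gives the bound.

For the second, let $x\in E_j(\mathcal S)^*$ have norm at most one. Expand $x$ in the product basis carried by the levels $i\succ s$ of index $j$. Each coefficient satisfies the hypothesis of (B2). Splitting the coefficients and reassembling them gives $x=x_0+x_1$ with $\|x_a\|_{E_j(\mathcal S^a)^*}\le\Lambda$.

Apply this to each coordinate of a contraction $T:E_j(\mathcal S)\to\ell_\infty^k$. We get $T=T_0+T_1$ with $\|T_a:E_j(\mathcal S^a)\to\ell_\infty^k\|\le\Lambda$. The triangle inequality finishes the proof. ∎

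### 4.3. The test spaces

Let $Q$ be the set of $q=(q_0,\dots,q_m)\in\{0,1\}^{m+1}$ with $q_0=0$, and also with $q_m=0$ if the walk is rooted. Put

$$
\mathcal B_q=\bigotimes_{s=1}^m\mathcal B^s_{q_{s-1}q_s}.
$$

Let $X$ be $H$ with the norm

$$
\|x\|_X=\max_{q\in Q}\ \max_{v\in\mathcal B_q}|\langle x,v\rangle|.
$$

The unit ball of $X^*$ is the absolutely convex hull of $\bigcup_{q\in Q}\mathcal B_q$. We use two initial states.

- $\mathcal S$ has the row $\mathcal B^1_{0*}$ at level $1$, and the basis $\mathcal B^s_{01}$ at every other level.
- $\mathcal T$ has the basis $\mathcal B^s_{10}$ at every level, except that in the rooted case it has the column $\mathcal B^m_{*0}$ at level $m$.

### 4.4. The upper bound for $W\varepsilon$

We claim that

$$
W\varepsilon[\mathcal S;X]\le(2\Lambda)^m\sqrt{D/N}. \tag{4.2}
$$

Put $a_1=0$. Remove the letters of $W$ from left to right by the following rules.

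- At a letter $I_j$ in position $t$, split all levels $s$ with $\sigma_s=t$ into rows, in increasing $\prec$-order. Each time, keep a row $\mathcal B^s_{a_s*}$ attaining the maximum in Lemma 3. Then drop the letter, using $I_j\alpha\le\alpha$.
- At a letter $P_j$ in position $t$, the levels of index $j$ that carry rows are exactly those with $t_s=t$. For such a level, choose $\mathcal B^s_{a_s,\,1-a_{s+1}}$ if $s<m$, and choose $\mathcal B^m_{a_m0}$ if $s=m$.

The choices are well defined: by (2.4) we have $\sigma_{s+1}<t_s$, so $a_{s+1}$ is already known.

The splittings are also legitimate. Since $W$ is reduced, the $j$-letter preceding an $I_j$, if there is one, is $P_j$. After it, all levels of index $j$ carry single bases. If there is no preceding $j$-letter, then among the levels of index $j$ only level $1$ can already carry a row, and in that case it is $\prec$-least by (O1).

There are at most $m$ splittings, so $W\varepsilon[\mathcal S;X]\le(2\Lambda)^m\varepsilon[\mathcal F;X]$, where $\mathcal F$ is the final state.

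For every $q\in Q$, some level $s$ satisfies

$$
\mathcal B^s_{q_{s-1}q_s}\subseteq\mathcal F_s. \tag{4.3}
$$

To see this, take the largest $s$ with $q_{s-1}=a_s$. It exists because $q_0=a_1$. There are three cases.

- If $s<m$, then $q_s=1-a_{s+1}$, so $\mathcal F_s$ is exactly the required basis.
- If $s=m$ and $t_m=\infty$, then $\mathcal F_m$ is the whole row $\mathcal B^m_{a_m*}$.
- If $s=m$ and $t_m<\infty$, the walk is rooted by (2.4). Then $q_m=0$ and $\mathcal F_m=\mathcal B^m_{a_m0}$.

Now let $v=\bigotimes_sv_s\in\mathcal B_q$. Each $v_s$ lies in $\sqrt{N_s}\operatorname{absconv}\mathcal F_s$, and by (4.3) at least one lies in $\mathcal F_s$ itself. Hence

$$
\varepsilon[\mathcal F;X]=\max_{q\in Q}\ \max_{v\in\mathcal B_q}\ \prod_{j=1}^d\|v^{(j)}\|_{E_j(\mathcal F)}\le\sqrt{D/N}.
$$

This proves (4.2).

### 4.5. The lower bound for $V\varepsilon$

We first bound the dual norm:

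$$
\overline V\pi[\mathcal T;X^*]\le(2\Lambda)^mD. \tag{4.4}
$$

In $\overline V$, a non-root position $y_s$ holds $I_{j_s}$, and $e(y_s)$ (computed in $V$) is the next position holding $P_{j_s}$. Put $q_0=0$, and put $q_m=0$ in the rooted case. Remove the letters of $\overline V$ from left to right as before, with these rules.

- At a non-root position $y_s$, split level $s$ into columns, obtaining $\mathcal B^s_{*q_s}$. Levels sharing a position are split in increasing $\prec$-order.
- At position $e(y_s)$, if it is finite, choose $\mathcal B^s_{q_{s-1}q_s}$.

For $s\ge2$, the arrow $y_{s-1}\to y_s$ says that $y_{s-1}<e(y_s)$. So $q_{s-1}$ is known when it is needed. The splittings are legitimate as in §4.4, because $V$ is reduced and (O2) holds.

We end with some $q\in Q$ and a state that contains $\mathcal B^s_{q_{s-1}q_s}$ at every level. Expand $z$ by (4.1) in the basis $\mathcal B_q$. Each of the $D$ terms has all its factors in the respective unit balls. The final projective norm is therefore at most $D$, which proves (4.4).

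At each level, the initial states $\mathcal S$ and $\mathcal T$ have no basis in common. By (B1),

$$
\|\mathrm{id}:E_j(\mathcal T)\to E_j(\mathcal S)^*\|\le\prod_{s:\,j_s=j}\frac{\Lambda}{\sqrt{N_s}}.
$$

Since $(V\varepsilon)'=\overline V\pi$, we obtain

$$
D=\langle z,z\rangle\le V\varepsilon[\mathcal S;X]\cdot\frac{\Lambda^m}{\sqrt D}\cdot(2\Lambda)^mD.
$$

Together with (4.2), this gives

$$
\frac{V\varepsilon[\mathcal S;X]}{W\varepsilon[\mathcal S;X]}\ge\frac{\sqrt N}{(4\Lambda^3)^m}.
$$

Here $m$ is fixed, $\Lambda=C_m\sqrt{\log N}$ and $D\le N^{4^m}$. For large $N$, the ratio is at least $D^c$ with $c=4^{-m-1}$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

### The domination order

The graph of the word defining $\alpha_u$ has non-root vertices $x_1,\dots,x_k$, labelled $u_1,\dots,u_k$. We have $x_s\to x_{s'}$ exactly when $s\le s'$, and no arrow enters a root. A homomorphism between two such graphs is thus a nondecreasing, label-preserving map. Since neighbouring labels differ, it is strictly increasing. Theorem B now gives the subsequence criterion.

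For $d\ge2$, the sequences $1,\ 12,\ 121,\ 1212,\dots$ give an infinite strictly increasing chain.

For $d\ge3$, the $d(d-1)^{k-1}$ sequences of length $k$ give pairwise incomparable norms, defined by words of length $3k+d$. For $S\subseteq\{1,\dots,r\}$, let $u_S$ consist of $r$ blocks, the $i$th being $312$ if $i\in S$ and $31$ otherwise. An embedding of $u_S$ in $u_T$ must match the $r$ occurrences of $3$. So it exists exactly when $S\subseteq T$. Every finite partial order embeds in such a Boolean lattice.

For $d\ge4$ and $k\ge1$, write $c_1\dots c_r=4(123)^k4$ and set

$$
W_k=I_1\cdots I_d\,P_{c_1}(P_{c_2}I_{c_1})(P_{c_3}I_{c_2})\cdots(P_{c_r}I_{c_{r-1}}).
$$

Two distinct non-root vertices of $G(W_k)$ are joined in both directions exactly when they are consecutive. So a homomorphism $G(W_k)\to G(W_l)$ maps consecutive vertices to consecutive vertices. Its image starts at the first vertex, since the labels $4,1$ are adjacent only there. It cannot turn back, since $c_{s-1}\ne c_{s+1}$. Thus $4(123)^k4$ is a prefix of $4(123)^l4$, which forces $k=l$. By Theorem B, the norms $W_k\varepsilon$ are pairwise incomparable.

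### Banach algebras

We follow Carne's approach [4]. For $z\in\bigotimes_iE_i$ and $z'\in\bigotimes_iF_i$, let $z\boxtimes z'$ be their product in $\bigotimes_i(E_i\otimes_\pi F_i)$. Call $\alpha$ *multiplicative* if

$$
\alpha(z\boxtimes z')\le\alpha(z)\alpha(z') \tag{5.1}
$$

always holds. Multiplication in a Banach algebra $A$ is a contraction $A\otimes_\pi A\to A$. So a multiplicative norm is submultiplicative on tensor products of Banach algebras. Clearly $\pi$ is multiplicative.

Since $\ell_1^k\otimes_\pi\ell_1^l=\ell_1^{kl}$, the norm $P_j\alpha$ is multiplicative whenever $\alpha$ satisfies (5.1) for tensors whose $j$th factors are $\ell_1$ spaces.

For such tensors, write $z=\sum_ie_i\otimes z_i$, separating the $j$th factor. Write $z\unlhd w$ if

$$\sum_i|\varphi(z_i)|\le\sum_i|\varphi(w_i)|$$

for every linear functional $\varphi$ on the product of the remaining factors. The two $\ell_1$ spaces may have different dimensions. Then

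$$
I_jP_j\alpha(z)=\inf\{\alpha(w):z\unlhd w\}. \tag{5.2}
$$

To prove "$\le$", let $z\unlhd w$ and let $T:\ell_1^k\to\ell_\infty^r$ be a contraction. The map $(\varphi(w_i))_i\mapsto T(\varphi(z_i))_i$ is a well-defined contraction on a subspace of the $j$th factor of $w$. By Hahn–Banach it extends to a contraction $S$ with $S^{(j)}w=T^{(j)}z$. To prove "$\ge$", choose a contraction $T$ with $\|Tx\|\ge\|x\|/(1+\eta)$. Any identity $S^{(j)}w=T^{(j)}z$ with $S$ contractive then implies $z\unlhd(1+\eta)w$.

If $z\unlhd w$ and $z'\unlhd w'$, then every bilinear form $\Phi$ satisfies

$$
\sum_{i,i'}|\Phi(z_i,z'_{i'})|\le\sum_{i,i'}|\Phi(w_i,z'_{i'})|\le\sum_{i,i'}|\Phi(w_i,w'_{i'})|.
$$

Thus $z\boxtimes z'\unlhd w\boxtimes w'$. By (5.2), if $\alpha$ is multiplicative, then so are $P_j\alpha$ and $P_jI_jP_j\alpha$. Therefore

$$
\alpha_u'=P_1\cdots P_d\,(P_{u_1}I_{u_1}P_{u_1})\cdots(P_{u_k}I_{u_k}P_{u_k})\,\pi
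$$

is multiplicative. These norms are pairwise inequivalent because their duals are. ∎

## 6. Proof of Theorem C

**Part 1.** Take $E_1=X=\ell_\infty^N$, and take all other factors equal to $\mathbb K$. On these spaces,

$$V\varepsilon\le P_1\varepsilon=\varepsilon,\qquad W\pi\ge I_1\pi=\pi.$$

The ratio $\pi/\varepsilon$ is unbounded on $\ell_\infty^N\otimes\ell_\infty^N$, as Hadamard matrices show.

**Part 2.** Suppose first that an index $j$ as in the statement exists. Reducing to $E_j\otimes X$ as in §2, we have $V\varepsilon\ge P_j\varepsilon$ and $W\pi\le I_j\pi$. These two bounds are the $\ell_1$-factorization norm and the absolutely summing norm of an operator $X^*\to E_j$. Gordon and Lewis [6] proved that the former is not dominated by the latter.

Now suppose that no such $j$ exists. For $A\subseteq\{1,2\}$ define

$$
h_A(z)=\inf\{\varepsilon(w):z=(T_1\otimes T_2\otimes\mathrm{id}_X)w\}.
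$$

Here each $T_j:K_j\to E_j$ is a contraction from a finite-dimensional Hilbert space. For $j\in A$, we also require $T_j$ to be a product of two contractions through some $\ell_1^k$.

We first check that $h_\varnothing$ is a tensor norm. Only convexity needs proof. Let $z=\sum_i\lambda_iz_i$ be a convex combination, with representations $(T_{1,i},T_{2,i},w_i)$ of the $z_i$. Use the orthogonal sums of the Hilbert spaces, the contractions $(x_i)\mapsto\sum_i\sqrt{\lambda_i}\,T_{j,i}x_i$, and the block diagonal tensor $w=\bigoplus_iw_i$. This represents $z$, and Cauchy–Schwarz gives $\varepsilon(w)\le\max_i\varepsilon(w_i)$.

By definition $P_jh_A=h_{A\cup\{j\}}$, so every $h_A$ is a tensor norm. We claim that

$$
h_{A\setminus\{j\}}\le I_jh_A\le C_0\,h_{A\setminus\{j\}}. \tag{6.1}
$$

The right inequality follows from (H). For the left one, take $j=1$ and a contraction $S:E_1\to\ell_\infty^k$ with $\|Sx\|\ge\|x\|/(1+\eta)$. Consider a representation

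$$S^{(1)}z=(T_1\otimes T_2\otimes\mathrm{id})w$$

allowed in the definition of $h_A$. Projecting onto $(\ker T_2)^\perp$, we may assume that $T_2$ is injective. Then $w\in K_0\otimes K_2\otimes X$, where $K_0=T_1^{-1}(SE_1)$. The operator $S^{-1}T_1|_{K_0}$ has norm at most $1+\eta$, so $h_{A\setminus\{1\}}(z)\le(1+\eta)\varepsilon(w)$. This proves (6.1).

For a word $U$, let $A(U)$ be the set of $j$ for which the first $j$-letter of $U$ is $P_j$. By (6.1) and induction, $Uh_\varnothing$ is equivalent to $h_{A(U)}$. Our hypothesis says exactly that $A(V)\subseteq A(WP_1P_2)$. Hence

$$
V\varepsilon\le Vh_\varnothing\lesssim WP_1P_2h_\varnothing\le W\pi .
$$

This proves Theorem C. ∎
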